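\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{\sc Nonrational polytopes with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct convex polytopes that are simple in edges and are not
combinatorially equivalent to any rational polytope. In fact every real number
field is the smallest field of definition of such a polytope. The
corresponding toric spaces have only finitely many singular points, and no
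projective toric variety has the same poset of orbits.
\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification.}
Primary: 52B35. Secondary: 14M25, 52C40.}

\section*{Introduction}

This paper determines how mild the singularities of a convex polytope can be
if the polytope cannot be made rational. A face of codimension $c$ is
\emph{regular} if it lies on exactly $c$ facets, and \emph{singular}
otherwise. F.~Battaglia \cite{bat}, building on work of E.~Prato \cite{prato},
associated a compact toric space $X_\D$ to any convex polytope $\D$, with a
choice of normals and quasilattice. It is stratified by K\"ahler quasifolds,
and its singular strata are the orbits of the singular faces.

If there are no singular faces, a small motion of the facets makes $\D$
rational without changing its combinatorics. Then $X_\D$ has the orbit
structure of a projective toric variety. For general polytopes this fails.
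The first example is due to M.~Perles \cite[\S5.5]{grun}, and the universality
theorems of N.~Mn\"ev \cite{mnev} and J.~Richter-Gebert \cite{gebert} show
that every real algebraic number can be needed; see \cite{ziegler} for a
survey. These constructions impose their equations through degenerate faces
that overlap. For instance, the polars of Perles' polytope and of the Lawrence
polytopes used there have singular edges.

The first class beyond simple polytopes consists of the polytopes that are
\emph{simple in edges}, that is, whose only singular faces are vertices. For
these the singular strata of $X_\D$ are finitely many points. V.~Timorin
\cite{timorin} proved the hard Lefschetz theorem for this class, without any
rationality assumption, before K.~Karu \cite{karu} settled the general case.
All the walls of the normal fan are now simplicial, so its rays can be moved
freely, and the \emph{fan} can always be made rational. This leads to a toric
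form of Kodaira's problem: can the \emph{polytope} always be made rational?

We prove that it cannot, and that there is no restriction on the field that
may be required (Theorem~\ref{fields}).

\medskip
\noindent\emph{For every real number field $K$ and every sufficiently large
$n$ there is an $n$-dimensional polytope $\D$ such that:
\begin{enumerate}
\item $\D$ has $n+4$ facets;
\item $\D$ is simple in edges, and each singular vertex lies on exactly $n+1$
facets;
\item the combinatorial type of $\D$ can be realized over a field $K'$ of
real algebraic numbers if and only if $K\subset K'$.
\end{enumerate}}

The first two conditions cannot be improved: simple polytopes and polytopes
with at most $n+3$ facets are combinatorially equivalent to rational ones
\cite[\S6.5]{grun}. To our knowledge no nonrational combinatorial type that is
simple in edges was known before. Our examples have large dimension, and we do
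not decide whether there is one in dimension four.

Like Perles and Mn\"ev, we encode a plane configuration of points in a Gale
diagram. The face lattice records a collinearity only when it comes from a
\emph{positive} linear relation. The classical way of producing such relations
is to take a vector together with its opposite, and this is what creates
singular edges. We are allowed only positive relations on lines with exactly
three points, whereas plane arithmetic needs lines with many points. So we do
not record the lines of the configuration at all, and force them indirectly.
Suitable positive triples form a net, which lies on a cubic curve. Three nets
with incompatible steps oblige this curve to contain the desired line.

\section{Polytopes and their weights}

We collect here what we need from Gale duality \cite[\S5.4]{grun}.

\subsection{Singular faces}

Let $w=(w_1,\dots,w_d)$ be a family of vectors in $\R^3$. For
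$J\subset\{1,\dots,d\}$ let $\rk J$ be the dimension of the span of the $w_j$,
$j\in J$. A nonempty set $J$ is a \emph{support} if
$\sum_{j\in J}x_jw_j=0$ for some coefficients that are all positive. We say
that $w$ is \emph{full} if each set $\{1,\dots,d\}\setminus\{j\}$ is a support
of rank $3$. In this case
$$
\D(w)=\Big\{x\in\R^d\;\Big|\;x_j\geq0,\quad\sum x_jw_j=0,\quad\sum x_j=1\Big\}
$$
is a polytope of dimension $n=d-4$, whose $d$ facets are given by $x_j=0$. Its
nonempty faces $F_J$ correspond to the supports $J$, and
\begin{equation}\label{dim}
\dim F_J=|J|-\rk J-1 .
\end{equation}
The face $F_J$ lies on $d-|J|$ facets and has codimension
$d-|J|-(3-\rk J)$. Hence it is singular if and only if $\rk J\leq2$.

\begin{defn}[Admissible family]
A family $w$ is \emph{admissible} if its vectors are pairwise linearly
independent, and every plane through the origin that contains the vectors of a
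support contains exactly three vectors of $w$.
\end{defn}

\begin{lemma}\label{mild}
If $w$ is full and admissible, then $\D(w)$ is simple in edges and each of its
singular vertices lies on $n+1$ facets.
\end{lemma}
\begin{proof}
A support of rank at most $2$ has three elements and rank $2$. By (\ref{dim})
it gives a vertex, which lies on $d-3=n+1$ facets.
\end{proof}

\subsection{Realizations}

Let $K$ be a subfield of $\R$. A polytope is \emph{realizable over $K$} if it
is combinatorially equivalent to a polytope whose vertices, or equivalently
whose facet inequalities, have coordinates in $K$.

\begin{lemma}\label{real}
Let $w$ be full and admissible, and let $\D(w)$ be realizable over $K$. Then
there is a family $w'$ of $d$ vectors in $K^3$ such that:
\begin{enumerate}
\item $w$ and $w'$ have the same supports, and each support has the same rank
in both;
\item if $J$ is a support with three elements, then the vectors $w'_j$,
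$j\in J$, are pairwise independent and span a plane that contains no $w'_l$
with $l\notin J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Homogenize the facet inequalities of a realization over $K$. They identify the
cone over it with $L\cap\R^d_{\geq0}$, where $L$ is a subspace of dimension
$n+1=d-3$ defined over $K$. Let the $w'_j$ be the columns of a $3\times d$
matrix over $K$ with kernel $L$. The supports are determined by the face
lattice, and their ranks by (\ref{dim}). This proves point 1.

A support $J$ with three elements has rank $2$. Its relation is unique up to
scale and has no zero coefficient, so its vectors are pairwise independent.
Suppose that $w'_l$, $l\notin J$, lies in their span. Write $-w'_l$ as a
combination of them and add a large multiple of the positive relation. This
shows that $J\cup\{l\}$ is a support of rank $2$ for $w'$, hence for $w$,
contradicting admissibility.
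\end{proof}

\section{Nets and cubic curves}

In this section we work in the complex projective plane.

\subsection{Progressions on a cubic}

Let $\G$ be a reduced cubic curve, possibly singular or reducible. We consider
only divisors made of smooth points, and write $D\sim D'$ when the associated
line bundles are isomorphic. Equivalent divisors have the same degree on each
component of $\G$. Since $H^1(\PP^2,\mathcal O(-2))=0$, every section of
$\mathcal O_\G(1)$ is the restriction of a linear form. Therefore:
\begin{equation}\label{complete}
\text{an effective divisor equivalent to a line section is a line section.}
\end{equation}
It follows that, for smooth points $x$ and $y$,
\begin{equation}\label{inj}
x\sim y\quad\Longrightarrow\quad x=y .
\end{equation}
Indeed a general line through $x$ cuts out three distinct smooth points
$x,z,z'$. By (\ref{complete}), $y+z+z'$ is cut out by a line, which must be the
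same one.

\begin{defn}[Progression]
A \emph{progression} on $\G$ is a sequence $x_0,x_1,\dots$ of at least three
distinct smooth points such that all the divisors $x_{i+1}-x_i$ are
equivalent. Their class is the \emph{step} of the progression.
\end{defn}

\begin{lemma}\label{unique}
A progression lies on a single component of $\G$. If $x_0,\dots,x_9$ is a
progression on two reduced cubics $\G$ and $\G'$, and the component of $\G$
containing it is not a line, then $\G=\G'$.
\end{lemma}
\begin{proof}
We have $x_{i-1}+x_{i+1}\sim2x_i$. Comparing degrees on the component of $x_i$
gives the first statement.

The components of $\G$ and $\G'$ containing the progression have ten common
points, so they coincide by B\'ezout's theorem. If this common component is a
cubic we are done. Otherwise it is an irreducible conic $Q$, and $\G=Q\cup L$
for a line $L$. We show that the progression determines $L$.

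The chord $x_0x_3$ meets $Q$ only at $x_0$ and $x_3$, which are not on $L$. So
it meets $L$ at a point $z\notin Q$. Since $x_0+x_3\sim x_1+x_2$, by
(\ref{complete}) the chord $x_1x_2$ also passes through $z$. In the same way
the chords $x_0x_4$ and $x_1x_3$ meet at a point $z'\in L\setminus Q$. The
chords $x_0x_3$ and $x_0x_4$ meet only at $x_0$, hence $z\neq z'$ and $L$ is
the line $zz'$. The same description applies to the line in $\G'$.
\end{proof}

\subsection{The cubic of a net}

\begin{defn}[Net]
Let $N\geq9$. A \emph{net} on the sequences $(a_0,\dots,a_N)$ and
$(b_0,\dots,b_N)$ consists of these points and of further points
$c_1,\dots,c_{2N-1}$, all distinct, with the following property. Whenever
$0<i+j<2N$, the points $a_i,b_j,c_{i+j}$ lie on a line $\ell_{i,j}$ that
contains no other point of the net.
\end{defn}

It is classical that such configurations lie on cubics; the propagation
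argument below is also used by B.~Green and T.~Tao \cite{gt}. It rests on
Chasles' theorem \cite{egh}: if two cubics meet in exactly nine distinct
points, every cubic through eight of them passes through the ninth. We give
the details because we need to control singular points.

\begin{lemma}\label{net}
Given a net, there is a reduced cubic on which $(a_i)$ and $(b_j)$ are
progressions with the same step.
\end{lemma}
\begin{proof}
For $0\leq i,j\leq N-2$ consider the nine points
$$
\Pi_{i,j}=\{a_i,a_{i+1},a_{i+2},\ b_j,b_{j+1},b_{j+2},\
c_{i+j+1},c_{i+j+2},c_{i+j+3}\}.
$$
They form the intersection of the two cubics
$$
\ell_{i,j+1}\cup\ell_{i+1,j+2}\cup\ell_{i+2,j}
\qquad\text{and}\qquad
\ell_{i+1,j}\cup\ell_{i+2,j+1}\cup\ell_{i,j+2},
$$
which have no common line. So Chasles' theorem applies to each $\Pi_{i,j}$.

Choose a cubic $\G$ through $a_3$ and eight points of $\Pi_{0,0}$. It contains
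all of $\Pi_{0,0}$. It then contains $c_4$, by $\Pi_{1,0}$, and $b_3$, by
$\Pi_{0,1}$. Suppose that $3\leq k<N$ and that $\G$ contains
$a_0,\dots,a_k$, $b_0,\dots,b_k$ and $c_1,\dots,c_{k+1}$. Then it contains
$c_{k+2}$, by $\Pi_{k-2,1}$, and next $a_{k+1}$ and $b_{k+1}$, by
$\Pi_{k-1,0}$ and $\Pi_{0,k-1}$. By induction it contains all the $a_i$, all
the $b_j$, and $c_1,\dots,c_{N+1}$. The sets $\Pi_{N-2,j}$, $j=1,\dots,N-2$,
give the remaining $c_k$ in turn.

No line of the net is a component of $\G$. Suppose that one of them is, and
let $Q$ be the residual conic. The lines $\ell_{1,1},\dots,\ell_{8,8}$ carry
pairwise disjoint triples of points of the net, so at least five of these
triples avoid the given line. Each of them lies on $Q$, and so $Q$ contains
five lines, which is absurd.

Therefore each $\ell_{i,j}$ meets $\G$ in three distinct points, and does so
transversally by B\'ezout's theorem. Hence $\G$ is reduced and all points of
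the net are smooth. Finally, for $0\leq i,j<N$ the lines $\ell_{i+1,j}$ and
$\ell_{i,j+1}$ both pass through $c_{i+j+1}$. This gives
$a_{i+1}-a_i\sim b_{j+1}-b_j$.
\end{proof}

\subsection{Three nets force a line}

\begin{prop}\label{three}
Let $A=(a_0,\dots,a_{18})$, $B=(b_0,\dots,b_{18})$ and
$B'=(b'_0,\dots,b'_{18})$. Suppose that there is a net on $A$ and $B$, a net
on $A$ and $B'$, and a net on
$$
(b_0,b_1,\dots,b_9)\quad\text{and}\quad(b'_0,b'_2,\dots,b'_{18}).
$$
Then the points of $A$ are collinear.
\end{prop}
\begin{proof}
Let $\G_1,\G_2,\G_3$ be the cubics given by Lemma~\ref{net} for the three
nets, and suppose that $A$ is not contained in a line. By Lemma~\ref{unique},
$A$ lies on a component $Y$ of $\G_1$ of degree at least two, and
$\G_1=\G_2$. Call this cubic $\G$. Apart from $Y$, it has at most one
component, which is a line.

Each of $B$ and $B'$ lies on a single component of $\G$. They cannot both lie
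on a line, because the line of the third net through $b_0$ and $b'_2$ does not
contain $b_1$. So one of them lies on $Y$. Its ten terms that occur in the
third net form a progression both on $\G$ and on $\G_3$. Hence $\G_3=\G$, by
Lemma~\ref{unique}.

Let $t$ be the step of $A$ on $\G$. The first two nets give $b_1-b_0\sim t$
and $b'_2-b'_0\sim2t$. The third gives $b_1-b_0\sim b'_2-b'_0$. Thus
$t\sim0$, and $a_1=a_0$ by (\ref{inj}), a contradiction.
\end{proof}

\section{The construction of the polytope}

Let $K$ be a subfield of $\R$ and let $S\subset K^2$ be a finite set that is
not contained in a line. We identify $p\in S$ with $(p,1)\in K^3$. The
\emph{order type} of $S$ is the collection of signs of the determinants
$\det(p,q,r)$, for $p,q,r\in S$. It is \emph{realizable over $K'$} if some
family of vectors in $(K')^3$, indexed by $S$, has the same signs.

\subsection{Building blocks: positive nets}

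We first show that the nets of Proposition~\ref{three} can be made of supports
without destroying admissibility. Let $a_0,e\in\R^3$ be linearly independent,
and set $a_i=a_0+ie$ for $0\leq i\leq18$. Given $b,b'\in\R^3$, define five
series of vectors:
\begin{equation}\label{series}
\begin{array}{lll}
b_j=b+je,& b'_j=b'+je,&0\leq j\leq18,\\[2pt]
c_k=-(a_0+b+ke),\quad& c'_k=-(a_0+b'+ke),\quad&1\leq k\leq35,\\[2pt]
c''_k=-(2b+b'+2ke),&&1\leq k\leq17 .
\end{array}
\end{equation}
Whenever the indices are in range they satisfy the positive relations
\begin{equation}\label{relations}
a_i+b_j+c_{i+j}=0,\qquad a_i+b'_j+c'_{i+j}=0,\qquad
2b_i+b'_{2j}+c''_{i+j}=0 .
\end{equation}

\begin{lemma}\label{block}
Let $w$ be an admissible family containing positive multiples of
$a_0,\dots,a_{18}$. For all $(b,b')$ outside a proper algebraic subset of
$\R^6$, the family obtained by adjoining the vectors {\rm(\ref{series})} is
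admissible.
\end{lemma}
\begin{proof}
Call the vectors of $w$ old and those of (\ref{series}) new. We claim that the
following hold for generic $(b,b')$:
\begin{enumerate}
\item[(a)] no new vector lies in a plane spanned by two old vectors, or by an
old vector and $e$;
\item[(b)] the vectors $b,\ b',\ a_0+b,\ a_0+b',\ 2b+b'$ are pairwise
independent modulo $e$;
\item[(c)] no old vector lies in a plane spanned by some $b_j$ and some
$b'_k$;
\item[(d)] if a plane not containing $e$ contains vectors of three different
series, then these series are $(b_j)$, $(b'_j)$ and $(c''_k)$.
\end{enumerate}
Conditions (a), (b) and (c) are given by the nonvanishing of finitely many
nonzero polynomials. For (d), write the plane as $\ker\lambda$ with
$\lambda(e)=1$. Regard the five expressions in (b) as formal combinations of
$a_0,b,b'$. Any three of them are independent, except $b,b',2b+b'$. So in the
other cases the vanishing of $\lambda$ on three given new vectors prescribes
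the numbers $\alpha=\lambda(a_0)$, $\beta=\lambda(b)$, $\beta'=\lambda(b')$,
in terms of the indices alone. It then implies
$$
\det(a_0-\alpha e,\ b-\beta e,\ b'-\beta'e)=0 .
$$
Since $a_0-\alpha e\neq0$, this is a nontrivial equation in $(b,b')$. There
are finitely many such equations, and the claim follows.

By (a) and (b) all the vectors are pairwise independent. Hence every support
has at least three elements. Suppose that a plane $\Pi$ contains a support and
at least four vectors. Since $w$ is admissible, $\Pi$ contains a new vector.
By (a) it contains at most one old vector, and so at least three new ones.

Assume that $e\in\Pi$. By (b) the new vectors in $\Pi$ belong to one series,
so they have the same nonzero image modulo $e$. By (a) an old vector in $\Pi$
is a multiple of $e$. A positive relation in $\Pi$ therefore involves no new
vector. It involves only one old vector, which is impossible.

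Assume that $e\notin\Pi$. Then $\Pi$ contains at most one vector of each
series. By (d) it contains exactly three new vectors, among them some $b_j$
and some $b'_k$. By (c) it contains no old vector. So it contains only three
vectors, again a contradiction.
\end{proof}

\subsection{The family of weights}\label{family}

We build an admissible family $w$ in $K^3$ in four steps. Multiplying a vector
by a positive number does not change the supports, so we identify a vector
with the member of the family that spans the same ray.

\emph{Step 1.} For every triple of distinct collinear points of $S$, write
$q=\tau p+(1-\tau)r$ with $0<\tau<1$, and put
$$
a_0=\tau p,\qquad e=\tfrac1{18}\big((1-\tau)r-\tau p\big),\qquad a_i=a_0+ie .
$$
Then $a_0,a_9,a_{18}$ are positive multiples of $p,q,r$. Take one vector on
each ray spanned by a point of $S$, or by one of $a_0,\dots,a_{18}$ for one of
the triples. All these vectors have positive last coordinate. So they are
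pairwise independent, there are no supports, and the family is admissible.

\emph{Step 2.} For each of these triples in turn, adjoin the vectors
(\ref{series}), choosing $b,b'\in\Q^3$ by Lemma~\ref{block}.

\smallskip
In the last two steps we adjoin rational vectors one at a time, each outside
the planes spanned by two earlier vectors. This preserves admissibility.

\smallskip
\emph{Step 3.} Let $p\neq q$ be points of $S$, and let $r,s\in S$ lie strictly
on the same side of the line $pq$; we allow $r=s$. The cones generated by
$p,q,r$ and by $p,q,s$ have common interior points. For each such choice
adjoin a vector $x$ such that $-x$ is interior to both. Then $\{p,q,r,x\}$ and
$\{p,q,s,x\}$ are supports of rank $3$.

\emph{Step 4.} Adjoin two quadruples of vectors, each positively spanning
$\R^3$, and then any number of further vectors. After the removal of any one
vector the family still positively spans $\R^3$. Hence it is full.

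\begin{prop}\label{recover}
If $\D(w)$ is realizable over a field $K'\subset\R$, then so is the order type
of $S$.
\end{prop}
\begin{proof}
Let $w'$ be given by Lemma~\ref{real}. For members $p,q,r$ of the family write
$[p,q,r]=\det(w'_p,w'_q,w'_r)$.

Consider a triple of distinct collinear points of $S$ and the vectors attached
to it in Steps 1 and 2. The triples in (\ref{relations}) are supports, and each
of these vectors occurs in one of them. By point 2 of Lemma~\ref{real}, the
corresponding vectors of $w'$ define distinct points of the projective plane.
Moreover each triple lies on a line containing no other of these points. So we
have three nets as in Proposition~\ref{three}. The points corresponding to
$a_0,a_9,a_{18}$ are therefore collinear, that is $[p,q,r]=0$.

Now let $p,q,r,s,x$ be as in Step 3. The support $\{p,q,r,x\}$ has rank $3$ in
$w'$. Its relation is unique up to scale and has positive coefficients. Hence
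$[p,q,r]$ is nonzero, with sign opposite to that of $[p,q,x]$, and the same
holds for $[p,q,s]$. Thus
$$
\varepsilon(pqr)=\operatorname{sign}\frac{[p,q,r]}{\det(p,q,r)}\in\{1,-1\}
$$
is defined for every nondegenerate triangle in $S$ and does not depend on the
order of the vertices. Furthermore $\varepsilon(pqr)=\varepsilon(pqs)$ when
$r$ and $s$ are on the same side of $pq$.

Suppose that $r$ and $s$ are on opposite sides of $pq$. One of $p,q$, say $q$,
is a vertex of the convex hull of the four points. Then $p$ is interior to the
convex angle $rqs$. So $p,s$ are on the same side of $qr$, and $p,r$ are on the
same side of $qs$. Again
$\varepsilon(pqr)=\varepsilon(qrs)=\varepsilon(pqs)$.

By basis exchange, any two nondegenerate triangles are joined by a sequence of
nondegenerate triangles in which one vertex changes at a time. So
$\varepsilon$ is constant, and either $w'$ or $-w'$ realizes the order type
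of~$S$.
\end{proof}

\subsection{The main results}

\begin{thm}[Universality]\label{main}
Let $K$ be a subfield of $\R$ and let $S\subset K^2$ be a finite set that is
not contained in a line. For every sufficiently large $n$ there is an
$n$-dimensional polytope $\D$, defined over $K$, such that:
\begin{enumerate}
\item $\D$ has $n+4$ facets;
\item $\D$ is simple in edges, and each singular vertex lies on exactly $n+1$
facets;
\item if $\D$ is realizable over a field $K'\subset\R$, then so is the order
type of $S$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\D=\D(w)$, where $w$ is the family of Section~\ref{family}, and use
Step~4 to adjust the number of vectors to $n+4$. Then apply Lemma~\ref{mild}
and Proposition~\ref{recover}.
\end{proof}

Perles' configuration of nine points \cite[\S5.5]{grun} has coordinates in
$\Q(\sqrt5)$ and no rational realization. It already gives a nonrational
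combinatorial type that is simple in edges. For other fields we use the
arithmetic part of Mn\"ev's theorem \cite{mnev,revisited}.

\medskip
\noindent\emph{Let $Z\subset\R^m$ be defined by polynomial equations and
strict inequalities with integer coefficients. One can effectively construct
an oriented matroid of rank three that is realizable over a field $K'$ of real
algebraic numbers if and only if $Z$ has a point with coordinates in $K'$.}

\medskip
\noindent
Deleting loops and parallel elements, and changing signs of elements, does not
affect realizability over $K'$. So, when $Z$ is nonempty, the oriented matroid
can be taken to be the order type of a finite subset of the plane.

\begin{thm}[Fields of definition]\label{fields}
Let $K\subset\R$ be a number field. For every sufficiently large $n$ there is
an $n$-dimensional polytope, satisfying points {\rm1} and {\rm2} of
Theorem~{\rm\ref{main}}, that is realizable over a field $K'$ of real
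algebraic numbers if and only if $K\subset K'$.
\end{thm}
\begin{proof}
Write $K=\Q(\theta)$. The set $Z=\{\theta\}$ is defined by the minimal
polynomial of $\theta$ and two strict inequalities. Mn\"ev's theorem gives a
set $S\subset K^2$ whose order type is realizable over $K'$ only if
$\theta\in K'$. The polytope of Theorem~\ref{main} is defined over $K$, and is
realizable over $K'$ only if this order type is.
\end{proof}

\begin{cor}[Toric spaces with no projective model]\label{kodaira}
In every sufficiently large dimension there is a polytope $\D$ with the
following properties, for any choice of normals and quasilattice. The singular
strata of $X_\D$ are finitely many points. The complex link of each of them is
a toric quasifold associated to a combinatorial product of two simplices. No
projective toric variety has a poset of orbits isomorphic to that of $X_\D$.
\end{cor}
\begin{proof}
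Take $K\neq\Q$ in Theorem~\ref{fields}. By \cite{bat}, the orbits of $X_\D$
correspond to the faces of $\D$, the singular strata to the singular faces,
and the complex link of a singular vertex to its vertex figure. This figure is
a simple $(n-1)$-polytope with $n+1$ facets, hence a combinatorial product of
two simplices \cite[\S6.1]{grun}. The poset of orbits of a projective toric
variety is the poset of nonempty faces of a rational polytope, and $\D$ is not
realizable over $\Q$.
\end{proof}

The next statement was proved for arbitrary polytopes by B.~Sturmfels
\cite{sturmfels}.

\begin{cor}
An algorithm deciding whether a polytope that is simple in edges is realizable
over $\Q$ would give an algorithm deciding whether a polynomial with integer
coefficients has a rational zero.
\end{cor}
\begin{proof}
By Tarski's theorem we can decide whether the polynomial has a real zero, and
we may assume that it does. Mn\"ev's theorem reduces the question to the
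realizability over $\Q$ of an order type. Carry out the construction of
Section~\ref{family} with only eight vectors in Step 4. The size of $w$ then
has a computable bound in terms of the number of points. By Tarski's theorem
again, we can list the finitely many combinatorial types $\D(w)$ that arise
from real sets $S$ with the given order type and real choices in Steps 2--4.
If the order type is realizable over $\Q$, then so is a member of the list, by
the construction with $K=\Q$. The converse is Proposition~\ref{recover}.
\end{proof}

\begin{remark}
A negative solution of Hilbert's tenth problem over $\Q$ has recently been
announced \cite{openai}. It would follow that rationality is undecidable
already for polytopes that are simple in edges. None of the results above
depends on it.
\end{remark}

\begin{remark}
Every $3$-polytope is simple in edges and, by Steinitz's theorem, realizable
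over $\Q$. We do not know the least dimension in which
Corollary~\ref{kodaira} holds, nor whether all number fields occur in a single
dimension.
\end{remark}

\end{document}
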